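# Limits of the positive Hermitian curvature flow on nilpotent and solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanfield proved that on a complex nilpotent Lie group the rescaled positive Hermitian curvature flow converges to a soliton along some sequence of times. We prove convergence of the whole flow, with a rate and an explicit limit, on every nilpotent Lie group with a nilpotent complex structure. We also prove that every immortal left-invariant solution on a complex Lie group converges, without rescaling, to a steady soliton. In both settings we classify the left-invariant solitons.

## 1. Introduction

The positive Hermitian curvature flow is Ustinovskiy's member [U1] of the Streets–Tian family [ST]:

$$\partial_tg=-\Theta(g),\qquad \Theta_{i\bar j}=g^{k\bar l}\Omega_{k\bar li\bar j}+\tfrac12g^{m\bar n}g^{p\bar s}T_{pm\bar j}T_{\bar s\bar ni}.$$

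Here $\Omega$ and $T$ are the curvature and torsion of the Chern connection.

Throughout, Lie groups are simply connected, and complex structures, metrics and solutions are left-invariant. Put $V=\mathfrak g^{1,0}$ and $\langle X,Y\rangle=g(X,\bar Y)$. Define $P\in\operatorname{End}V$ by $\Theta(X,\bar Y)=\langle PX,Y\rangle$.

A metric $g$ is a *soliton* if its solution has the form $\rho(t)\phi_t^*g$ with $\phi_t$ biholomorphic. This holds if $P=\kappa I+\frac12(D+D^*)$ for a derivation $D$ commuting with $J$. Such a soliton is *expanding* if $\kappa<0$, *steady* if $\kappa=0$, and *algebraic* if one can take $D=D^*$. Homotheties are understood to be holomorphic.

### Previous results

- Ustinovskiy [U2] showed that on a complex Lie group the inverse metric solves a quadratic ODE, and he determined its growth. The solution is immortal exactly when the group is solvable [U2, Theorem 6.3].
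- Pujia [Pu] proved that on 2-step nilpotent complex groups the normalized brackets converge and $(1+t)^{-1}g_t$ subconverges to a soliton.
- Stanfield [S1, Theorem 1.1] proved that on any nilpotent complex group, $(1+t)^{-1}g_t$ converges to a soliton along *some* sequence of times. He also showed that solitons on these groups are algebraic. On almost-abelian complex groups he proved subconvergence and classified the solitons [S1, Theorems 1.2 and 1.3].
- Lo Giudice [LG] extended Pujia's theorem to real 2-step nilpotent groups for which $J[\mathfrak g,\mathfrak g]$ is central.

To my knowledge these are the strongest earlier results in the two settings considered here.

### Nilpotent groups

A complex structure $J$ is *nilpotent* [CFGU] if there are $J$-invariant ideals $\mathfrak g=\mathfrak c^0\supset\dots\supset\mathfrak c^r=0$ with $[\mathfrak g,\mathfrak c^l]\subset\mathfrak c^{l+1}$. This covers all complex nilpotent groups. The class in [LG] is the case $r=2$.

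Define a decreasing filtration by

$$F^1=\mathfrak g,\qquad F^k=\sum_{i+j=k}\big([F^i,F^j]+J[F^i,F^j]\big).$$

By induction, $F^k\subset\mathfrak c^l$ for $k\ge2^l$, so the filtration terminates. The graded Lie algebra $\operatorname{gr}\mathfrak g=\bigoplus F^k/F^{k+1}$ inherits $J$. Let $G_{\rm gr}$ be its group, and let $D$ be the derivation equal to $k$ in degree $k$. For complex $G$, the filtration is the lower central series and $G_{\rm gr}$ is the associated Carnot group.

**Theorem A.** *Let $J$ be a nilpotent complex structure on $G$, and let $g_0$ be any Hermitian metric.*

1. *The solution $g_t$ exists for all $t\ge0$, and $g_t^{-1}$ is a polynomial in $t$.*
2. *Each Hermitian inner product $\sigma$ on $\mathfrak g/F^2$ determines, by a finite recursion, a soliton $g_\sigma$ on $G_{\rm gr}$ with $P=-I+\frac12(D+D^*)$.*
3. *Let $\sigma$ be the quotient metric of $g_0$. There are biholomorphisms $\varphi_t:G_{\rm gr}\to G$ preserving the identity such that, for every compact $K$ and every $m$,*
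$$\|\varphi_t^*(t^{-1}g_t)-g_\sigma\|_{C^m(K)}=O(t^{-1/2})\qquad(t\to\infty).$$

In particular the limit group does not depend on $g_0$, and the limit metric depends only on $\sigma$. Replacing $t^{-1}$ by $(1+t)^{-1}$ does not affect the estimate.

### Solvable groups

For a complex Lie group we identify $\mathfrak g$ with $V$.

**Definition.** A complex Lie algebra with a Hermitian inner product is a *steady model* if it has orthogonal decompositions

$$\mathfrak g=\mathfrak a\oplus\mathfrak n,\qquad \mathfrak n=\bigoplus_{\beta\in\mathfrak a^*,\ \lambda>0}\mathfrak n_{\beta,\lambda}$$

with the following properties.

- **(M1)** $\mathfrak a$ is abelian, each $X\in\mathfrak a$ acts on $\mathfrak n_{\beta,\lambda}$ by the scalar $\beta(X)$, and $[\mathfrak n_{\beta,\lambda},\mathfrak n_{\beta',\lambda'}]\subset\mathfrak n_{\beta+\beta',\lambda+\lambda'}$.
- **(M2)** The operator $P_{\mathfrak n}$ of the Hermitian Lie algebra $\mathfrak n$ equals $\lambda-|\beta|^2$ on $\mathfrak n_{\beta,\lambda}$.

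By formula (1) below, $P$ is then $0$ on $\mathfrak a$ and $\lambda$ on $\mathfrak n_{\beta,\lambda}$. Hence $P$ is a derivation, and the metric is a steady algebraic soliton.

The *roots* $\alpha_1,\dots,\alpha_n\in\mathfrak g^*$ of a solvable algebra are the characters by which it acts on the successive quotients of a full flag of ideals.

**Theorem B.** *Let $G$ be any solvable complex Lie group and $g_0$ any Hermitian metric. There are a steady model $(\mathfrak g_\infty,g_\infty)$ and biholomorphisms $\varphi_t:G_\infty\to G$ preserving the identity such that, for every compact $K$ and every $m$,*

$$\|\varphi_t^*g_t-g_\infty\|_{C^m(K)}=O(t^{-1/2}).$$

*The exponent cannot be improved in general. Moreover:*

1. *The roots of $(\mathfrak g_\infty,g_\infty)$ and of $(\mathfrak g,g_0)$ have the same Gram matrix.*
2. *$\mathfrak g_\infty$ is abelian if and only if $\mathfrak g$ is nilpotent.*
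3. *Suppose that $[\mathfrak g,\mathfrak g]$ is abelian, or that $\operatorname{Re}\langle\alpha_i,\alpha_j\rangle\ge0$ for all $i,j$. Then the ideal $\mathfrak n$ of the limit is abelian, and the Gram matrix determines the limit.*

By Ustinovskiy's criterion, Theorem B covers all immortal solutions on complex Lie groups.

### Solitons

**Theorem C.**

1. *Let $J$ be a nilpotent complex structure on a non-abelian group $G$. A soliton exists if and only if $(\mathfrak g,J)\cong(\operatorname{gr}\mathfrak g,J)$. In that case $\sigma\mapsto g_\sigma$ induces a bijection*
$$\{\text{Hermitian inner products on }\mathfrak g/F^2\}\big/\operatorname{Aut}(\operatorname{gr}\mathfrak g,J)\ \longrightarrow\ \{\text{solitons}\}/\text{homothety}.$$
2. *On a solvable, non-nilpotent complex group, the solitons are exactly the steady models. One exists if and only if $\mathfrak g$ has a decomposition satisfying (M1), and an inner product on $\mathfrak a$, such that $\lambda\ge|\beta|^2$ for all nonzero summands and*
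$$[\mathfrak n,\mathfrak n]=\bigoplus_{\lambda>|\beta|^2}\mathfrak n_{\beta,\lambda}.$$
*The inner products on the summands with $\lambda=|\beta|^2$ can then be chosen freely, and they determine the rest.*

Section 7 shows that nilpotent solitons need not be unique or algebraic, that Theorem A fails for general $J$, and that Borel subgroups carry steady solitons.

We use Ustinovskiy's idea of working with the inverse metric and Lauret's device of varying the bracket [La]. The dilations in Section 3 are those of Pansu's work on asymptotic cones [Pa]. The induction over quotients in Section 5 is inspired by [S1]. The new ingredient for Theorem B is that every solution is asymptotic to a single recurrent solution, and that recurrent solutions are steady models.

## 2. The equation for the inverse metric

For $X,Y\in V$ put $B_{\bar X}Y=[\bar X,Y]^{1,0}$. Given a unitary basis $Z_a$ of $V$, write

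$$B_a=B_{\bar Z_a},\qquad C_{ab}=[Z_a,Z_b],\qquad u_{ab}=B_a^*Z_b.$$

For vectors $v,w$, the symbol $vw^*$ denotes the endomorphism $\langle\cdot,w\rangle v$.

**Lemma 1.** *For every left-invariant Hermitian structure,*

$$P=\tfrac12\sum_{a,b} C_{ab}C_{ab}^*+\sum_a B_aB_a^*+A+A^*-\sum_{a,b} u_{ab}u_{ba}^*,\tag{1}$$

*where $A=\sum_a\big(\operatorname{ad}_{Z_a}B_a+B_{[\bar Z_a,Z_a]^{0,1}}\big)$. The last sum in (1) vanishes if $J$ is nilpotent.*

*Proof.* On $V$ the Chern connection is $\nabla_{\bar X}=B_{\bar X}$, $\nabla_X=-B_{\bar X}^*$. Write $\sum[Z_a,\bar Z_a]=U-\bar U$ with $U\in V$. The curvature term of $P$ is

$$\sum_a[\nabla_{Z_a},\nabla_{\bar Z_a}]-\nabla_{U-\bar U}=\sum_a(B_aB_a^*-B_a^*B_a)+B_{\bar U}+B_{\bar U}^*.$$

The torsion is $T_{ab}=-(u_{ab}-u_{ba}+C_{ab})$. So the torsion term $\frac12\sum T_{ab}T_{ab}^*$ equals

$$\sum B_a^*B_a-\sum u_{ab}u_{ba}^*+\tfrac12\sum C_{ab}C_{ab}^*+\sum(C_{ab}u_{ab}^*+u_{ab}C_{ab}^*).$$

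Since $\sum_bC_{ab}u_{ab}^*=\operatorname{ad}_{Z_a}B_a$, adding the two terms gives (1).

If $J$ is nilpotent, choose the basis so that $Z_a$ lies in $F^{w_a}\otimes\mathbb C$ and is orthogonal to $F^{w_a+1}$. The image of $B_a$ lies in $F^{w_a+1}\otimes\mathbb C$, so $u_{ab}\neq0$ forces $w_b>w_a$. Thus $u_{ab}$ and $u_{ba}$ are never both nonzero. ∎

We represent an inner product by its inverse $h=\sum Z_a\otimes\bar Z_a$, a Hermitian element of $V\otimes\bar V$. The flow becomes $\dot h=\sum PZ_a\otimes\bar Z_a$. For $L\in\operatorname{End}V$ put

$$L_*h=(L\otimes\bar L)h,\qquad L\cdot h=(L\otimes1+1\otimes\bar L)h.$$

Define a bilinear map $\Gamma$ and a linear map $h\mapsto A_h$ by

$$\Gamma(X\otimes\bar X',Y\otimes\bar Y')=\tfrac12[X,Y]\otimes\overline{[X',Y']}+B_{\bar X'}Y\otimes\overline{B_{\bar X}Y'},$$

$$A_{X\otimes\bar X'}=\operatorname{ad}_XB_{\bar X'}+B_{[\bar X',X]^{0,1}}.$$

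Neither involves a metric, and $\Gamma(h,k)\ge0$ whenever $h,k\ge0$. For nilpotent $J$, Lemma 1 turns the flow into

$$\dot h=\Gamma(h,h)+A_h\cdot h.\tag{2}$$

On any complex Lie group we have $B=0$, so (2) holds with $A_h=0$.

## 3. Proof of Theorem A

### Polynomial solutions and positivity

Choose $J$-invariant complements $\mathfrak v_k$ of $F^{k+1}$ in $F^k$. Then $\mathfrak g=\mathfrak v_1\oplus\dots\oplus\mathfrak v_p$ for some $p$. Put $V_k=\mathfrak v_k^{1,0}$, and let $H^m$ be the space of Hermitian elements of $\bigoplus_{i+j\ge m}V_i\otimes\bar V_j$.

Since $[F^i,F^j]\subset F^{i+j}$, the map $(h,k)\mapsto\Gamma(h,k)+A_h\cdot k$ sends $H^m\times H^l$ into $H^{m+l}$. For any Hermitian initial value $h_0$, the Taylor coefficients of the solution $h(t)=\sum h_mt^m$ of (2) satisfy

$$(m+1)h_{m+1}=\sum_{i+j=m}\big(\Gamma(h_i,h_j)+A_{h_i}\cdot h_j\big).\tag{3}$$

By induction $h_m\in H^{2m+2}$, so $h_m=0$ for $m\ge p$. Thus $h(t)$ is a polynomial in $t$, and its coefficients are polynomials in $h_0$ and the bracket.

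Suppose $h_0\ge0$. Solve $\dot L=A_{h(t)}L$ with $L(0)=I$. Then $k=(L^{-1})_*h$ satisfies

$$\dot k=(L^{-1})_*\Gamma(L_*k,L_*k).$$

Picard iteration for this equation preserves positive semidefiniteness. Hence $k(t)\ge0$ for all $t\ge0$, and therefore $k(t)\ge h_0$. So $h(t)\geq0$ for $t\ge0$, and $h(t)>0$ if $h_0>0$. This proves part 1.

### Rescaling

Let $\delta_\varepsilon$ act on $\mathfrak v_k$ by $\varepsilon^k$, and put $\mu_\varepsilon(X,Y)=\delta_\varepsilon[\delta_\varepsilon^{-1}X,\delta_\varepsilon^{-1}Y]$. For $X\in\mathfrak v_i$ and $Y\in\mathfrak v_j$,

$$\mu_\varepsilon(X,Y)=\sum_{k\ge i+j}\varepsilon^{k-i-j}[X,Y]_{\mathfrak v_k}.$$

So $\mu_\varepsilon$ is polynomial in $\varepsilon$, and $\mu_0$ is the bracket of $\operatorname{gr}\mathfrak g$. For every $\varepsilon\ge0$, the structure $J$ is integrable for $\mu_\varepsilon$ and its filtration is $F^\bullet$.

Let $h(t)=g_t^{-1}$. The curve

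$$h^\varepsilon(s)=\varepsilon^{-2}(\delta_\varepsilon)_*h(s/\varepsilon^2)$$

solves (2) for the bracket $\mu_\varepsilon$. Its initial value is $\sum\varepsilon^{i+j-2}(h_0)_{ij}$, where $(h_0)_{ij}\in V_i\otimes\bar V_j$. This is polynomial in $\varepsilon$. Its value at $\varepsilon=0$ is $(h_0)_{11}$, which represents the quotient metric, and which we also denote by $\sigma$.

By (3), $h^\varepsilon(s)$ is therefore polynomial in $(\varepsilon,s)$. At $\varepsilon=0$ it is the solution $h^0$ on $\operatorname{gr}\mathfrak g$ with the semidefinite initial value $\sigma$. Define $h_\sigma=h^0(1)$. Taking $\varepsilon=t^{-1/2}$ gives

$$(\delta_\varepsilon)_*\big(t\,h(t)\big)=h^\varepsilon(1)=h_\sigma+O(\varepsilon).\tag{4}$$

### The limit is a nondegenerate soliton

In this step all brackets are $\mu_0$. Each $\delta_r$ is an automorphism, and $r^{-2}(\delta_r)_*\sigma=\sigma$. Uniqueness for (2) gives $h^0(s)=s^{-1}(\delta_{\sqrt s})_*h_\sigma$. Differentiating at $s=1$ yields

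$$\Gamma(h_\sigma,h_\sigma)+A_{h_\sigma}\cdot h_\sigma=-h_\sigma+\tfrac12D\cdot h_\sigma.\tag{5}$$

We know $h_\sigma\ge0$. Write $h_\sigma=\sum Y_a\otimes\bar Y_a$, and let $E$ be the span of the $Y_a$. If $\xi\in V^*$ annihilates $E$, then $(L\cdot h_\sigma)(\xi,\bar\xi)=0$ for every $L$. Evaluating (5) on $(\xi,\bar\xi)$ gives

$$\tfrac12\sum|\xi([Y_a,Y_b])|^2+\sum|\xi([\bar Y_a,Y_b]^{1,0})|^2=0.$$

Hence $E\oplus\bar E$ is the complexification of a $J$-invariant subalgebra $\mathfrak e$.

The $V_1\otimes\bar V_1$ component of $h_\sigma$ is $\sigma$, which is positive definite on $V_1$. So $\mathfrak e+F^2=\mathfrak g$. The definition of $F^k$ now gives $F^k=(\mathfrak e\cap F^k)+F^{k+1}$ by induction on $k$. Therefore $\mathfrak e=\mathfrak g$ and $h_\sigma>0$.

Put $g_\sigma=h_\sigma^{-1}$. Equation (5) says that $P=-I+\frac12(D+D^*)$, which proves part 2. In particular

$$\operatorname{tr}P=\sum_k(k-1)\dim V_k.\tag{6}$$

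For a complex group, (3) gives $h_\sigma=\sum\sigma_k$, where $\sigma_k\in V_k\otimes\bar V_k$ and

$$\sigma_1=\sigma,\qquad\sigma_k=\frac1{k-1}\sum_{i+j=k}\Gamma(\sigma_i,\sigma_j).$$

In that case the $V_k$ are orthogonal and $P=k-1$ on $V_k$.

### Convergence by biholomorphisms

Let $G_\varepsilon$ be $\mathfrak g$ with the Baker–Campbell–Hausdorff product $*_\varepsilon$ of $\mu_\varepsilon$. We construct holomorphic coordinates from the complexification $G_\varepsilon^{\mathbb C}$, as in [Sn].

Consider the map $V\times\bar V\to\mathfrak g\otimes\mathbb C$, $(Z,\bar Y)\mapsto Z*_\varepsilon\bar Y$. Its degree $k$ component is $Z_k+\bar Y_k$ plus a polynomial in $\varepsilon$ and the components of lower degree. So it has a polynomial inverse of the same triangular form. This identifies $G_\varepsilon^{\mathbb C}/\exp\bar V$ biholomorphically with $V$.

Let $\Psi_\varepsilon:G_\varepsilon\to G_\varepsilon^{\mathbb C}/\exp\bar V=V$ be the natural map. It is equivariant, and its differential at the identity is $X\mapsto X^{1,0}$, so it is holomorphic. Its degree $k$ component is $X_k^{1,0}$ plus a polynomial in $\varepsilon,X_1,\dots,X_{k-1}$. Thus $\Psi_\varepsilon$ is a biholomorphism, and both it and its inverse are real polynomial maps depending polynomially on $\varepsilon$.

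For $\varepsilon=t^{-1/2}$ set

$$\varphi_t=\delta_\varepsilon^{-1}\circ\Psi_\varepsilon^{-1}\circ\Psi_0:\ G_0=G_{\rm gr}\to G_1=G.$$

By (4), $\varphi_t^*(t^{-1}g_t)$ is the pullback under $\Psi_\varepsilon^{-1}\Psi_0$ of the left-invariant metric $h^\varepsilon(1)^{-1}$ on $G_\varepsilon$. This tensor is smooth in $(\varepsilon,x)\in[0,1]\times G_0$ and equals $g_\sigma$ at $\varepsilon=0$. Part 3 follows. ∎

## 4. Solvable groups: reduction to recurrent solutions

Let $\mathfrak g$ be a solvable complex Lie algebra of dimension $n$. Put $W=\mathfrak g^*$ and $d\xi(X,Y)=-\xi([X,Y])$. The tensor $h(t)$ is an inner product on $W$. We extend it to $\Lambda^2W$ so that the forms $e_i\wedge e_j$, $i<j$, are orthonormal whenever the $e_i$ are. Equation (2) reads

$$\frac d{dt}\langle\xi,\eta\rangle_t=\langle d\xi,d\eta\rangle_t.\tag{7}$$

An *exponential polynomial* is a finite sum of terms $at^me^{zt}$ with $a,z\in\mathbb C$ and $m\in\mathbb Z_{\ge0}$.

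**Lemma 2.** *The solution $h(t)$ is nondecreasing and exists for all $t\ge0$. Its entries are exponential polynomials.*

*Proof.* Monotonicity is clear from (7). The ideal $\mathfrak d=[\mathfrak g,\mathfrak g]$ is nilpotent, and the terms $\mathfrak d^1=\mathfrak d,\mathfrak d^2,\dots$ of its lower central series are ideals of $\mathfrak g$. Put $I^m=\sum_{i+j\ge m}\mathfrak d^i\otimes\bar{\mathfrak d}^j$. Then $k=h-h_0$ lies in $I^2$ and solves

$$\dot k=\Gamma(h_0,h_0)+2\Gamma(h_0,k)+\Gamma(k,k).$$

The map $\Gamma(h_0,\cdot)$ preserves each $I^m$, and $\Gamma(I^m,I^l)\subset I^{m+l}$.

Suppose $k$ modulo $I^m$ is an exponential polynomial, which is trivially true for $m=2$. Then so is $\Gamma(k,k)$ modulo $I^{m+1}$. Hence $k$ modulo $I^{m+1}$ solves a linear ODE with constant coefficients and exponential polynomial forcing, so it is an exponential polynomial. Since $I^m=0$ for large $m$, the same holds for $h$. Together with $h\ge h_0$, this gives existence for all $t\ge0$. ∎

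Every nonzero exponential polynomial has an expansion

$$f(t)=t^me^{bt}\big(q(t)+O(1/t)\big)\qquad(t\to\infty),\tag{8}$$

where $b\in\mathbb R$ and $q(t)=\sum a_\theta e^{i\theta t}$ is a nonzero finite sum with real frequencies. Given finitely many such sums, simultaneous Diophantine approximation provides $t_l\to\infty$ with $e^{i\theta t_l}\to1$ for all their frequencies. Then $q(\cdot+t_l)\to q$ uniformly for each of them. We call $(t_l)$ a *return sequence*.

**Lemma 3.** *If the exponential polynomial $f$ is positive and nondecreasing on $[0,\infty)$, then $\inf q>0$ in (8). In particular $f'/f$ is bounded on $[0,\infty)$.*

*Proof.* Along a return sequence, $f(s+t_l)/(t_l^me^{bt_l})\to e^{bs}q(s)$. So $e^{bs}q(s)$ is nonnegative and nondecreasing on $\mathbb R$.

As $\ell\to\infty$, the mean of $q^2$ over $[s-\ell,s]$ tends to $\sum|a_\theta|^2>0$, uniformly in $s$. Hence there are $\ell,\eta>0$ such that every interval $[s-\ell,s]$ contains a point where $q\ge\eta$. Monotonicity gives $q(s)\ge e^{-|b|\ell}\eta$. The last claim follows because $f'=O(t^me^{bt})$. ∎

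By Lie's theorem, $W$ has a basis $\xi_1,\dots,\xi_n$ such that $W_j=\operatorname{span}(\xi_1,\dots,\xi_j)$ satisfies $dW_j\subset\Lambda^2W_j$ for all $j$. We may take it unitary at $t=0$. Let $\mathcal T$ be the set of all Lie algebra structure constants with this flag property. It is closed, and its elements define solvable algebras. We regard each $c\in\mathcal T$ as a Hermitian Lie algebra by declaring the basis unitary.

Given $c\in\mathcal T$, run (7) and apply Gram–Schmidt to $(\xi_j)$ at time $t$, obtaining a basis $(e_j(t))$. Let $\Phi_tc\in\mathcal T$ be the structure constants in this basis. The maps $\Phi_t$ are continuous. They satisfy $\Phi_{s+t}=\Phi_s\Phi_t$, because Gram–Schmidt is unaffected by a triangular change of basis with positive diagonal.

Call $c$ *recurrent* if $\Phi_{t_l}c\to c$ for some sequence $t_l\to\infty$.

**Proposition 4.** *For every $c\in\mathcal T$ there is a recurrent $\tilde c\in\mathcal T$ with $|\Phi_tc-\Phi_t\tilde c|=O(t^{-1/2})$.*

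*Proof.* Let $\Delta_j(t)$ be the Gram determinant of $\xi_1,\dots,\xi_j$, with $\Delta_0=1$. Each is a positive nondecreasing exponential polynomial. By (7),

$$|\Phi_tc|^2=\sum_j|de_j|_t^2=\dot\Delta_n/\Delta_n,$$

which is bounded by Lemma 3.

The determinant formula for Gram–Schmidt shows that the coordinates of $\sqrt{\Delta_{j-1}\Delta_j}\,e_j$ are polynomials in the entries of $h$. So each structure constant $\langle de_k,e_i\wedge e_j\rangle_t$ has the form $f/\sqrt R$, where $f$ is an exponential polynomial and $R$ is a product of Gram determinants. If $f\ne0$, then (8) and Lemma 3 give

$$f/\sqrt R=t^ae^{bt}\Big(q_f/\sqrt{q_R}+O(1/t)\Big),\qquad a\in\tfrac12\mathbb Z,\quad\inf q_R>0.$$

The left side is bounded, and $q_f/\sqrt{q_R}$ does not tend to zero. So either $b<0$, or $b=0$ and $a\le0$. Unless $a=b=0$, the structure constant is $O(t^{-1/2})$. Therefore

$$\Phi_tc=\gamma(t)+O(t^{-1/2}),$$

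where each component of $\gamma$ is zero or of the form $q_f/\sqrt{q_R}$.

Choose a common return sequence $(t_l)$ for these finitely many sums. Then $\gamma(s+t_l)\to\gamma(s)$, and so $\Phi_{s+t_l}c\to\gamma(s)$, for each $s\ge0$. Hence $\tilde c=\gamma(0)$ lies in $\mathcal T$, and $\gamma(s)=\Phi_s\tilde c$ by continuity of $\Phi_s$. Finally $\Phi_{t_l}\tilde c=\gamma(t_l)\to\tilde c$. ∎

## 5. Recurrent solutions are steady models

We first dualize the definition. A steady model is an orthogonal decomposition $W=\mathfrak a^*\oplus\mathfrak n^*$, $\mathfrak n^*=\bigoplus\mathfrak n^*_{\beta,\lambda}$, such that $d\mathfrak a^*=0$ and, for all $\zeta\in\mathfrak n^*_{\beta,\lambda}$,

$$d\zeta=-\beta\wedge\zeta+d_{\mathfrak n}\zeta,\qquad d_{\mathfrak n}\zeta\in(\Lambda^2\mathfrak n^*)_{\beta,\lambda},\qquad|d_{\mathfrak n}\zeta|^2=(\lambda-|\beta|^2)|\zeta|^2.\tag{9}$$

Here $\mathfrak a^*$ has bidegree $(0,0)$, and bidegrees add under wedge products. The bigrading of the exterior algebra is orthogonal and is preserved by $d$ and $d^*$. The closed 1-forms are exactly $\mathfrak a^*$.

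Let $N$ be multiplication by $\lambda$ in bidegree $(\beta,\lambda)$. On 1-forms $N=d^*d$. So the solution of (7) starting at a steady model is

$$\langle\cdot,\cdot\rangle_t=\langle e^{tN/2}\cdot,e^{tN/2}\cdot\rangle.\tag{10}$$

**Proposition 5.** *Every recurrent $c\in\mathcal T$ is a steady model.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial.

Equation (7) and Gram–Schmidt both restrict to $W'=W_{n-1}$. So $W'$ is recurrent, and hence is a steady model. From now on $\mathfrak a$, $\mathfrak n$, $N$ and $d^*$ refer to $W'$. Norms and adjoints without a subscript are taken at $t=0$.

**Step 1: an autonomous equation for the extension.** Put $e=e_n(t)$. We have

$$de=-\alpha\wedge e+\tilde\omega(t),\qquad\alpha\in W',\quad\tilde\omega(t)\in\Lambda^2W'.$$

The form $\alpha$ does not depend on $t$, since $e$ changes only by scaling and by adding elements of $W'$. Put $d_\alpha=d+\alpha\wedge\cdot$, so that $\tilde\omega=d_\alpha e$. The identity $d^2e=0$ gives $d\alpha=0$ and $d_\alpha\tilde\omega=0$. In particular $\alpha\in\mathfrak a^*$, and $d_\alpha$ preserves bidegree.

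Write $\dot e=-re-w$ with $r\in\mathbb R$ and $w\in W'$. Differentiate the relations $|e|_t^2=1$ and $\langle e,\eta\rangle_t=0$, $\eta\in W'$, using (7). This gives

$$2r=|\alpha|^2+|\tilde\omega|_t^2,\qquad w=d^*_t\tilde\omega.$$

Thus $\dot{\tilde\omega}=-r\tilde\omega-d_\alpha d_t^*\tilde\omega$.

By (10), $e^{tN/2}$ is an isometry from the time $t$ metric on $W'$ to the time $0$ metric. It commutes with $d$ and fixes $\alpha$. So $\omega=e^{tN/2}\tilde\omega$ satisfies $d_\alpha\omega=0$ and

$$\dot\omega=M\omega-\tfrac12|\omega|^2\omega,\qquad M=\tfrac12(N-|\alpha|^2)-d_\alpha d^*.\tag{11}$$

Let $\mathfrak g(\omega)$ be the Hermitian Lie algebra whose dual is the orthogonal sum $W'\oplus\mathbb Ce$, with $|e|=1$ and $de=-\alpha\wedge e+\omega$. Then $\Phi_tc$ is isometrically isomorphic to $\mathfrak g(\omega(t))$.

**Step 2: the spectrum of $M$.** For $\zeta\in\mathfrak n^*_{\beta,\lambda}$ we have $d_\alpha\zeta=(\alpha-\beta)\wedge\zeta+d_{\mathfrak n}\zeta$. By (9),

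$$d^*d_\alpha\zeta=(\lambda-\langle\alpha,\beta\rangle)\zeta,\qquad|d_\alpha\zeta|^2=\big(\lambda-|\beta|^2+|\alpha-\beta|^2\big)|\zeta|^2.\tag{12}$$

So if $d_\alpha\zeta\ne0$, it is an eigenvector of $M$ with eigenvalue $-\frac12(\lambda+|\alpha|^2)+\langle\alpha,\beta\rangle$. The real part of this eigenvalue is

$$-\tfrac12|d_\alpha\zeta|^2/|\zeta|^2<0.$$

For $\zeta\in\mathfrak a^*$, the form $d_\alpha\zeta=\alpha\wedge\zeta$ is killed by $N$ and $d^*$. If it is nonzero, it is an eigenvector with eigenvalue $-\frac12|\alpha|^2<0$.

Thus $\mathcal E=d_\alpha W'$ is $M$-invariant, and all eigenvalues of $M$ on $\mathcal E$ have negative real part. On $\Lambda^2W'/\mathcal E$, the operator $M$ acts as $\frac12(N-|\alpha|^2)$, which is diagonalizable with real eigenvalues. A generalized eigenspace of $M$ whose eigenvalue has nonnegative real part injects into this quotient. So every such eigenvalue is real and semisimple.

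**Step 3: convergence of $\omega$.** The solution of (11) is

$$\omega(t)=y(t)\Big(1+\int_0^t|y|^2\Big)^{-1/2},\qquad y(t)=e^{tM}\omega(0).$$

Suppose first that $\omega(0)$ has no component with positive eigenvalue. Then $y(t)$ converges by Step 2. Either its limit is zero or the integral diverges, so $\omega(t)\to0$.

Otherwise $y(t)=e^{mt}(v+o(1))$ with $m>0$, $v\ne0$ and $Mv=mv$. Then $\omega(t)\to\sqrt{2m}\,v/|v|$.

In both cases $\omega(t)$ converges to a form $\omega_\infty$ with

$$d_\alpha\omega_\infty=0,\qquad M\omega_\infty=m\omega_\infty,\qquad m=\tfrac12|\omega_\infty|^2.\tag{13}$$

**Step 4: $\mathfrak g(\omega_\infty)$ is a steady model.** If $\omega_\infty=0$, adjoin $e$ to $\mathfrak a^*$ when $\alpha=0$, and to $\mathfrak n^*_{\alpha,|\alpha|^2}$ when $\alpha\ne0$. Then (9) holds.

Suppose $\omega_\infty\ne0$. Let $\omega'$ be a nonzero component of $\omega_\infty$, of bidegree $(\beta,\lambda)$. It satisfies the first two equations of (13). Since $m>0$, Step 2 gives $\omega'\notin\mathcal E$. For $X\in\mathfrak a$, Cartan's formula gives

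$$\iota_Xd_\alpha+d_\alpha\iota_X=(\alpha-\beta)(X)\quad\text{in bidegree }(\beta,\lambda).\tag{14}$$

If $\beta\ne\alpha$, this would put $\omega'$ in $\mathcal E$. So $\beta=\alpha$. Reducing $M\omega'=m\omega'$ modulo $\mathcal E$ gives $\lambda=|\alpha|^2+2m$. Hence $\omega_\infty$ is homogeneous of bidegree $(\alpha,\lambda)$, where

$$\lambda-|\alpha|^2=|\omega_\infty|^2>0.$$

Now (13) gives $d_\alpha d^*\omega_\infty=0$, and (14) gives $d_\alpha\iota_X\omega_\infty=0$. Both $d^*\omega_\infty$ and $\iota_X\omega_\infty$ lie in $\mathfrak n^*_{\alpha,\lambda}$, where $d_\alpha$ is injective by (12). So both vanish. This means that $\omega_\infty$ lies in $(\Lambda^2\mathfrak n^*)_{\alpha,\lambda}$ and is orthogonal to $d_{\mathfrak n}\mathfrak n^*$.

Adjoin $e$ to $\mathfrak n^*_{\alpha,\lambda}$, with $d_{\mathfrak n}e=\omega_\infty$. All the conditions in (9) hold.

**Step 5: recurrence.** Choose $t_l\to\infty$ with $\Phi_{t_l}c\to c$. Each $\Phi_{t_l}c$ differs from $\mathfrak g(\omega(t_l))$ by a unitary change of basis. Since $U(n)$ is compact, $c$ is isometrically isomorphic to $\mathfrak g(\omega_\infty)$. ∎

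### Proof of Theorem B

Let $c$ represent $(\mathfrak g,g_0)$, and let $\tilde c$ be given by Proposition 4. By Proposition 5, $\tilde c$ is a steady model $(\mathfrak g_\infty,g_\infty)$.

Suppose $X_1,\dots,X_n$ is a unitary basis with structure constants in $\mathcal T$. The spans of $X_j,\dots,X_n$ form a flag of ideals. Hence

$$\psi(z)=\exp(z_1X_1)\cdots\exp(z_nX_n)$$

is a biholomorphism from $\mathbb C^n$ onto the simply connected group [V, §3.18]. Its Maurer–Cartan form is

$$\psi^{-1}d\psi=\sum_je^{-z_n\operatorname{ad}X_n}\cdots e^{-z_{j+1}\operatorname{ad}X_{j+1}}X_j\,dz_j.$$

So the pulled-back metric is a universal smooth function of $z$ and the structure constants.

Let $\psi_t:\mathbb C^n\to G$ be this chart for the basis dual to $(e_j(t))$. By (10), $\Phi_t\tilde c$ gives the structure constants of $\mathfrak g_\infty$ in some $g_\infty$-unitary basis. Let $\tilde\psi_t:\mathbb C^n\to G_\infty$ be the chart for that basis. Both families of structure constants are bounded, so Proposition 4 gives

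$$\psi_t^*g_t-\tilde\psi_t^*g_\infty=O(t^{-1/2})$$

in every $C^m$ norm on compact sets.

The unitary bases of $\mathfrak g_\infty$ with structure constants in $\mathcal T$ form a compact set. The charts depend continuously on the basis, and so do their inverses, by the inverse function theorem. Hence the holomorphic maps $\tilde\psi_t^{-1}$ and all their derivatives are bounded on compact sets, uniformly in $t$. So $\varphi_t=\psi_t\circ\tilde\psi_t^{-1}$ satisfies the stated estimate.

For sharpness, take the Heisenberg algebra $[Z_1,Z_2]=Z_3$. Here $h(t)=\operatorname{diag}(1,1,1+t)$. The norm of the torsion is a positive multiple of $(1+t)^{-1/2}$, so convergence in $C^1$ cannot be faster.

It remains to prove statements 1–3. Note that $\tilde c$ is a limit of $\Phi_{t_l}c$.

*Statement 1.* The roots are characterized by $de_j\equiv-\alpha_j\wedge e_j$ modulo $\Lambda^2W_{j-1}$. So their Gram matrix is a continuous function on $\mathcal T$. The roots are closed, so this matrix is constant along (7).

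*Statement 2.* The algebra $\mathfrak g$ is nilpotent exactly when all its roots vanish. In a steady model, $\mathfrak n$ is nilpotent and the image of $P_{\mathfrak n}$ is $[\mathfrak n,\mathfrak n]$. If all roots vanish, (M2) gives $\mathfrak n=[\mathfrak n,\mathfrak n]$, so $\mathfrak n=0$. The converse follows from statement 1.

*Statement 3.* Having an abelian derived algebra is a closed condition, and $\mathfrak n=[\mathfrak g_\infty,\mathfrak g_\infty]$. So $\mathfrak n$ is abelian in the first case.

In the second case, suppose $[\mathfrak n,\mathfrak n]\neq0$. Take a nonzero summand with $\lambda>|\beta|^2$ and $\lambda$ minimal. It is spanned by brackets of summands with $\lambda'=|\beta'|^2$ and $\lambda''=|\beta''|^2$. Then $|\beta'|^2+|\beta''|^2>|\beta'+\beta''|^2$ for two roots $\beta',\beta''$, contrary to the hypothesis.

When $\mathfrak n$ is abelian, $\dim\mathfrak n$ is the number of nonzero roots, and $\mathfrak a$ acts diagonally through them. The Gram matrix determines these roots up to a unitary map of $\mathfrak a$. ∎

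## 6. Proof of Theorem C

In both settings, a holomorphic isometry preserving the identity induces an isomorphism of Hermitian Lie algebras. For complex groups this holds because the Chern torsion is minus the bracket. For nilpotent groups it follows from Wilson's theorem [W]: an identity-preserving isometry between simply connected nilpotent Lie groups with left-invariant metrics is a group isomorphism. So if $g$ is a soliton, then $(\mathfrak g,J,g_t)\cong(\mathfrak g,J,\rho(t)g)$.

We also use the following observation. Suppose the structure constants of $(\mathfrak g,J,r_tg)$, in suitable unitary bases, converge to a non-abelian limit. Their norm is proportional to $r_t^{-1/2}$, so $r_t\to r\in(0,\infty)$. By compactness of $U(n)$, the limit is isomorphic to $(\mathfrak g,J,rg)$.

**Part 1.** Apply the observation to (4), with $r_t=\rho(t)/t$. It shows that every soliton is isomorphic, up to scale, to some $(\operatorname{gr}\mathfrak g,J,g_\sigma)$. Conversely, each $g_\sigma$ is a soliton.

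Suppose $g_\sigma$ and $g_{\sigma'}$ are homothetic. The scale factor is $1$ by (6). So they differ by an automorphism, which preserves $F^2$ and carries $\sigma$ to $\sigma'$.

Conversely, suppose an automorphism carries $\sigma$ to $\sigma'$. Its associated graded automorphism does too. By uniqueness for (2), the latter carries $h_\sigma$ to $h_{\sigma'}$.

**Part 2.** The limit in Theorem B is non-abelian. By the observation, every soliton is a rescaled steady model. Rescaling the metric only rescales the labels $\lambda$, so the soliton is itself a steady model.

The stated conditions are necessary because $P_{\mathfrak n}$ is nonnegative with image $[\mathfrak n,\mathfrak n]$. For sufficiency, declare the summands orthogonal, with inverse metrics $h_{\beta,\lambda}$. Condition (M2) becomes

$$(\lambda-|\beta|^2)\,h_{\beta,\lambda}=\sum_{\substack{\beta'+\beta''=\beta\\ \lambda'+\lambda''=\lambda}}\Gamma(h_{\beta',\lambda'},h_{\beta'',\lambda''}).$$

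If $\lambda=|\beta|^2$, both sides vanish. If $\lambda>|\beta|^2$, the summand is spanned by brackets of summands with smaller $\lambda$. By induction on $\lambda$, the right side is then positive definite and determines $h_{\beta,\lambda}$. ∎

## 7. Examples

In Examples 1–3 the $Z_a$ form a unitary basis. We list the nonzero brackets up to conjugation and compute $P$ from (1).

**Example 1: solitons are not unique.** On the five-dimensional complex Heisenberg group take

$$[Z_1,Z_2]=Z_5,\qquad[Z_3,Z_4]=rZ_5,\qquad0<r\le1.$$

Then $P=(1+r^2)(D-I)$, so each of these metrics is an algebraic soliton, as noted in [S2]. The number $r$ is the ratio of the singular values of the 2-form defining the bracket, so it is a homothety invariant. Hence the uniqueness assertions in [Pu, Theorem B] and [LG, Theorem 1.3] do not hold as stated in the versions cited. Theorem C gives the correct moduli space.

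**Example 2: a non-algebraic nilpotent soliton.** Take

$$[\bar Z_1,Z_1]=Z_2-\bar Z_2,\qquad[Z_1,Z_2]=\sqrt2\,Z_3.$$

This complex structure is nilpotent, and

$$P=\begin{pmatrix}0&0&\sqrt2\\0&1&0\\ \sqrt2&0&2\end{pmatrix}=-I+\tfrac12(D+D^*),\qquad D=\begin{pmatrix}1&0&0\\0&2&0\\2\sqrt2&0&3\end{pmatrix}.$$

The matrix $D$ is a derivation. Since $P$ does not preserve the centre, the soliton is not algebraic. So the algebraicity theorem of [S1] does not extend to all nilpotent complex structures.

**Example 3: Theorem A needs a hypothesis on $J$.** Take

$$[Z_1,Z_3]=[Z_1,\bar Z_3]=Z_2,\qquad[Z_1,\bar Z_2]=i(Z_3-\bar Z_3).$$

This is a 3-step nilpotent algebra with one of the non-nilpotent complex structures of [Ug]. The first two terms of (1) are $\operatorname{diag}(0,1,0)$ and $\operatorname{diag}(0,1,2)$, and $A=\operatorname{diag}(0,i,0)$. The nonzero $u_{ab}$ are $u_{13}=-iZ_2$, $u_{23}=iZ_1$ and $u_{32}=-Z_1$, so the last sum in (1) vanishes.

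Thus $P=\operatorname{diag}(0,2,2)$, which is a derivation, and the metric is a steady soliton. For $t^{-1}g_t$ we get $\operatorname{tr}P=4t$, so no subsequence converges.

**Example 4: Borel subgroups.** Let $\mathfrak a\oplus\mathfrak n$ be a Borel subalgebra of a complex semisimple Lie algebra, with simple roots $\beta_i$. Give $\mathfrak a^*$ the Hermitian extension of the Killing inner product on the real span of the roots. For a positive root $\beta=\sum n_i\beta_i$ put

$$\lambda=\sum n_i|\beta_i|^2=|\beta|^2\operatorname{ht}(\beta^\vee),$$

where $\operatorname{ht}(\beta^\vee)$ is the height of the coroot. Then $\lambda\ge|\beta|^2$, with equality exactly for simple roots. By Theorem C, the corresponding simply connected group carries a steady soliton.

In particular, the Borel subalgebra of $\mathfrak{sl}_3(\mathbb C)$ is its own limit for some initial metrics. If instead $\operatorname{Re}\langle\beta_1,\beta_2\rangle_{g_0}\ge0$, Theorem B gives a limit of the form $\mathbb C^2\ltimes\mathbb C^3$. So, unlike in Theorem A, the limit group in Theorem B can depend on the initial metric.
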